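\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{\Large Robust Contracting for Sequential Search\\ with Many Known Projects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal hires an agent to search. She knows $k$ of his projects and ranks contracts by their worst-case profit over the other projects he might have. Durandard, Vaidya, and Xu characterize the optimal contracts for $k=1$, where robustness costs the principal nothing. I extend the characterization to every $k$ and to arbitrary prize distributions. One safe project suffices for the worst case, and the minimum debt level becomes a schedule of debt levels. I also find the exact price of robustness. A debt-like contract always guarantees a fraction $(1-1/k)^{k-1}>1/e$ of the best profit available, under two-sided limited liability, when there are no unknown projects. This fraction is tight for every $k$. Computing the optimal guarantee itself is NP-hard already for $k=2$.
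\end{abstract}

%----------------------------------------%
\section{Introduction}

An investor who funds a research team can usually name several ideas that the team might try. She can rarely name all of them. A contract tuned to the ideas she knows may fail when the team has another one, because a cheap and mediocre discovery can end the search early. Which contracts protect her from this risk, and how much profit does the protection cost?

\citet{DVX}, henceforth DVX, answer both questions for a principal who knows exactly one project. Their agent searches as in \citet{W79}, and their principal maximizes her worst-case profit as in \citet{C15}. Suppose the known project has prize distribution $F$, cost $c$, and surplus $s=\E_F[y]-c>0$. Their main theorem states that a wage contract $w$ is robustly optimal if and only if
\begin{equation}\label{eq:dvx}
w(y)\le [y-s]^+\ \text{ for all } y,\qquad\text{and}\qquad \E_F[w(y)]=c .
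\end{equation}
These are a minimum debt level and full surplus extraction. The resulting guarantee is $s$, so the unknown projects cost the principal nothing. For several known projects, DVX give two necessary conditions and solve the case of unlimited resampling. They leave the general characterization open.

This paper treats any finite set of $k$ known projects. The new difficulty is that the agent generally earns rents, and rents make some outcomes harder to crowd out than others. I first show that the guarantee of every contract is determined by scenarios with at most one unknown project, which is safe. This gives an exact formula for the guarantee. Theorem~\ref{thm:char} turns the formula into a characterization of the optimal contracts, in which the single debt level in \eqref{eq:dvx} is replaced by one level for each layer of the wage. For $k=1$ it reduces to \eqref{eq:dvx}.

Theorem~\ref{thm:price} determines what the protection costs. Take any contract that never pays more than the prize, and suppose it earns $\Pi$ when the agent has only the known projects. By mixing it with equity and then adding debt, the principal can guarantee
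\[
\Bigl(1-\frac1k\Bigr)^{k-1}\Pi
\]
against every set of unknown projects. The factor is $1$ for $k=1$, $1/2$ for $k=2$, and $4/9$ for $k=3$, and it decreases to $1/e$. For every $k$, no larger factor is valid, whatever contracts the principal uses. The static model of \citet{C15} has no such bound. There, the optimal guarantee with one known action is $(\sqrt{\E_F[y]}-\sqrt c)^2$, which can be an arbitrarily small share of $\E_F[y]-c$.

Section~\ref{sec:ext} asks how much of the simplicity of \eqref{eq:dvx} can be kept. Contracts whose debt level equals their guarantee secure half of the optimal guarantee, and pure debt secures a fraction $1/k$. Both fractions are tight. Finally, with only two known projects, it is coNP-hard to decide whether a given debt contract is robustly optimal. Unless $\mathrm P=\mathrm{NP}$, therefore, an optimality test as easy to check as \eqref{eq:dvx} exists only for $k=1$.

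\paragraph{Related Literature}
The closest work is DVX. I use their model and two of their devices: testing a contract against a safe project, and improving a contract by subtracting a constant from the wage. Their Proposition~2 shows that, with several known projects, an optimal contract pays nothing for small prizes and leaves the principal at least her guarantee for large ones. Theorem~\ref{thm:char} gives conditions at every prize that are both necessary and sufficient.

\citet{EFS} study the same contracting problem when all projects are known. Among other results, they prove NP-hardness by a reduction from \textsc{Partition}. My reduction starts from the same problem, but it produces instances in which the problem without unknown projects is trivial, so the hardness is due to robustness alone. \citet{HSS} study known projects when the principal also observes which project produced the prize. \citet{BGCMG} bound a different price of robustness, namely the loss caused by approximate best responses in a static model.

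The description of optimal search through capped values is due to \citet{KWW}; see also \citet{A17} and \citet{CDK}. Mixing a contract with equity is a standard way to stabilize incentives \citep[e.g.,][]{DRT21,EFS}. The examples with geometrically spaced projects are in the spirit of \citet{DRT19}.

%----------------------------------------%
\section{Model}\label{sec:model}

A project $a_i=(F_i,c_i)$ consists of a prize distribution $F_i$ on $\mathbb R_+$ with finite mean and a cost $c_i\ge0$. The agent has a finite family $\A$ of projects, whose prizes $y_i\sim F_i$ are independent. He samples projects one at a time, paying $c_i$ to see $y_i$. When he stops, he \emph{selects} one sampled project and presents its prize. He may also present zero. I represent this option by a \emph{default project} $(\delta_0,0)$, which accompanies every family and counts as sampled from the start.

A contract is a measurable function $w:\mathbb R_+\to\mathbb R_+$ of the presented prize, with $w(y)/(1+y)$ bounded.\footnote{This loses nothing. If the ratio is unbounded, some free project with finite mean has an infinite expected wage, and the principal's payoff is $-\infty$ when that project is available.} The agent receives $w(y)$ less his sampling costs, and the principal receives
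\[
\pi(y):=y-w(y).
\]
Both are risk-neutral. A strategy may depend on the whole history and on private randomization. Let $\Sigma(w,\A)$ be the set of the agent's best responses. As in DVX, ties are resolved in the principal's favor:
\[
V_P(w\mid\A):=\max_{\sigma\in\Sigma(w,\A)}\E_\sigma[\pi(y)].
\]
The maximum is attained by backward induction, maximizing first the agent's and then the principal's continuation payoff.

The principal knows the projects $\A_0=\{a_1,\dots,a_k\}$, where the default is not counted. The guarantee of a contract and the optimal guarantee are
\[
V_P(w):=\inf_{\A\supseteq\A_0}V_P(w\mid\A),\qquad V_P:=\sup_w V_P(w).
\]
A contract is \emph{robustly optimal} if $V_P(w)=V_P$.

Let $s_i:=\E_{F_i}[y]-c_i$, and assume that $s_i>0$ for some known project. Let $S_0$ be the expected surplus from efficient search over $\A_0$. The agent can secure a nonnegative payoff, and the presented prize is at most the sum of the sampled prizes. Hence
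\begin{equation}\label{eq:ub}
V_P(w)\le V_P(w\mid\A_0)\le S_0\le\sum_{i=1}^k[s_i]^+ .
\end{equation}

%----------------------------------------%
\section{Optimal Contracts}

\subsection{The Agent's Best Responses}

For $c_i>0$, the \emph{induced index} $r_i^w$ is the unique real solution of
\[
\E_{F_i}\bigl[[w(y)-r_i^w]^+\bigr]=c_i .
\]
For $c_i=0$, it is convenient to set $r_i^w:=+\infty$. In both cases, $r_i^w\ge t$ if and only if $\E_{F_i}[[w(y)-t]^+]\ge c_i$. Define the \emph{capped wages} and their maximum by
\[
\kappa_i:=\min\{w(y_i),r_i^w\},\qquad K:=\max_i\kappa_i .
\]
The maximum runs over all available projects, sampled or not. It includes the default, so $K\ge w(0)\ge0$. Let $O_i$ and $I_i$ be the indicators that $a_i$ is sampled and selected.

\begin{lemma}\label{lem:br}
A strategy is a best response if and only if, almost surely,
\begin{itemize}
\item[\textup{(B1)}] the selected project has $\kappa_i=K$, and
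\item[\textup{(B2)}] any sampled project with $w(y_i)>r_i^w$ is selected.
\end{itemize}
Under a best response, $\E[I_iw(y_i)]-c_i\E[O_i]=\E[I_iK]$ for every $i$, so the agent's payoff is $\E[K]$. Moreover, almost surely only projects with $r_i^w\ge K$ are sampled.
\end{lemma}

This is Weitzman's theorem in the form given by \citet{KWW}. Appendix~\ref{app:br} includes the short proof.

\subsection{Characterizing the Optimal Contracts}

Fix a contract $w$. In the rest of the main text, $K$ refers to the known set $\A_0$, and $Y$ is the prize presented under a principal-preferred best response on $\A_0$. For $t\ge0$, let
\[
B(t):=\E\bigl[\pi(Y)\one_{\{K>t\}}\bigr],\qquad H(t):=\P(K\le t).
\]
An unknown project worth slightly more than $t$ to the agent crowds out the known projects with probability about $H(t)$. The profit that survives is about $B(t)$.

\begin{proposition}\label{prop:formula}
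For every contract $w$, with the convention $\inf\emptyset=+\infty$,
\begin{equation}\label{eq:formula}
V_P(w)=\min\Bigl\{V_P(w\mid\A_0),\ \inf_{(t,y):\,0\le t<w(y)}\bigl[B(t)+H(t)\,\pi(y)\bigr]\Bigr\}.
\end{equation}
The guarantee is unchanged if nature may add at most one project, with a deterministic prize.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:formula}.
\end{proof}

The safe project need not be free. Nature chooses its prize $y$ to lower the principal's profit, and separately chooses its cost, about $w(y)-t$, to control which known outcomes it displaces. The formula yields a sufficient condition that is used repeatedly below.

\begin{corollary}\label{cor:mdl}
Let $z\ge0$. If $w(y)\le[y-z]^+$ for all $y$ and $V_P(w\mid\A_0)\ge z$, then $V_P(w)\ge z$.
\end{corollary}
\begin{proof}
Every prize with a positive wage has $\pi(y)\ge z$. Since $w(Y)\ge K$, it follows that $B(t)\ge z(1-H(t))$. So every term in \eqref{eq:formula} is at least $z$.
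\end{proof}

For example, suppose $s_i>0$, and let $r_i\ge s_i$ be the index of $a_i$ under the contract $y\mapsto y$. The pure debt contract $[y-r_i]^+$, read as zero if $r_i=\infty$, earns $s_i$ against $\{a_i\}$. By Corollary~\ref{cor:mdl} for the known set $\{a_i\}$, it guarantees $s_i$. This is Proposition~1 of DVX, and it gives
\begin{equation}\label{eq:pos}
V_P\ge\max_i s_i>0 .
\end{equation}

\begin{theorem}\label{thm:char}
Let $v\in\mathbb R$. A contract $w$ has $V_P(w)\ge v$ if and only if both of the following hold.
\begin{enumerate}
\item \textbf{Layered Debt (LD).} For every $t\ge0$ with $H(t)>0$ and every $y$,
\[
w(y)\le\max\{t,\ y-d(t)\},\qquad\text{where}\quad d(t):=\frac{v-B(t)}{H(t)} .
\]
\item \textbf{Known Profit (KP).} $V_P(w\mid\A_0)\ge v$.
\end{enumerate}
In particular, $w$ is robustly optimal if and only if LD and KP hold with $v=V_P$. In that case $H(0)>0$ and $d(0)>0$, so $w(y)\le[y-d(0)]^+$ with a strictly positive debt level.
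\end{theorem}
\begin{proof}
See Appendix~\ref{app:char}.
\end{proof}

LD can be written as $[w(y)-t]^+\le[y-t-d(t)]^+$. Thus the layer of the wage above $t$ has its own minimum debt level. A prize that pays more than $t$ can displace every outcome with $K\le t$. The principal must keep enough of such a prize to cover the shortfall $v-B(t)$. The layers collapse into one when the agent earns no rent.

\begin{corollary}\label{cor:full}
A contract guarantees the full surplus $S_0$ if and only if \textup{(i)} $w(y)\le[y-S_0]^+$ for all $y$, \textup{(ii)} $\E_{F_i}[w(y)]\le c_i$ for every known project, and \textup{(iii)} some efficient strategy on $\A_0$ is a best response.
\end{corollary}
\begin{proof}
Under a best response, profit equals surplus minus $\E[K]$. So KP holds at $v=S_0$ if and only if (iii) holds and $K=0$ almost surely. The latter is equivalent to (ii) together with $w(0)=0$. In that case $B\equiv0$ and $H\equiv1$, and LD becomes (i), which itself implies $w(0)=0$.
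\end{proof}

When $k=1$, \eqref{eq:ub} and \eqref{eq:pos} give $V_P=S_0=s_1$. Given (i), conditions (ii) and (iii) then say that $\E_{F_1}[w(y)]=c_1$. This recovers \eqref{eq:dvx}, the main theorem of DVX.

\paragraph{Why not a single debt level?}
Let $0<\eps<1/2$. Project $a_1$ is free and yields $1/\eps$ with probability $\eps$, and zero otherwise. Project $a_2$ yields $2$ for sure at cost $1$. Under the capped-earnout contract $w(y)=\min\{1,[y-1]^+\}$, we have $K=1$ if $a_1$ succeeds and $K=0$ otherwise. The known profit is $2-2\eps$. For $t<1$, we have $B(t)=H(t)=1-\eps$, and every paid prize has $\pi(y)\ge1$. So $V_P(w)=2-2\eps$, which exceeds the debt level of $1$. The rent paid on $a_1$ protects that project from being crowded out. By contrast, any debt level above $1$ makes the agent abandon $a_2$, and the profit is then at most $1$.

\subsection{The Price of Robustness}

Let
\[
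\Pi_0:=\sup\bigl\{V_P(w\mid\A_0):\ 0\le w(y)\le y\text{ for all }y\bigr\}
\]
be the best profit, under two-sided limited liability, of a principal who is certain that $\A=\A_0$. Define $\gamma_1:=1$ and $\gamma_k:=(1-1/k)^{k-1}$ for $k\ge2$.

\begin{theorem}\label{thm:price}
Suppose the principal knows $k$ projects.
\begin{itemize}
\item[\textup{(a)}] Let $w$ satisfy $w(y)\le y$ for all $y$, and set $z:=\gamma_kV_P(w\mid\A_0)$. For some $x\in[0,1]$, the contract
\[
w_x(y):=\bigl[(1-x)\,w(y)+x\,y-z\bigr]^+
\]
has $V_P(w_x)\ge z$.
\item[\textup{(b)}] $\gamma_k\Pi_0\le V_P\le\Pi_0$. In particular, $V_P>\Pi_0/e$.
\item[\textup{(c)}] For every $k$, the infimum of $V_P/\Pi_0$ over sets of $k$ known projects equals $\gamma_k$. It is approached by sets whose projects share two nonzero prize values.
\end{itemize}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:price}.
\end{proof}

The debt $z$ makes unknown projects harmless, by Corollary~\ref{cor:mdl}. It may also deter the agent from sampling the known projects. Raising the equity share $x$ brings these projects back one at a time, but dilutes the principal's profit from those already in use. The proof shows that a project which needs a large $x$ must repay a correspondingly large part of the debt. Balancing the two effects shows that one of at most $k$ explicit values of $x$ works. The bound is tight when these values are evenly spaced in $[0,1]$.

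The transformation keeps contracts simple. It turns a linear contract into debt-plus-equity, and it preserves the property that both parties' payoffs are nondecreasing in the prize.

\subsection{Discussion of the Assumptions}

\paragraph{Limited liability in the benchmark.}
The definition of $\Pi_0$ requires $w(y)\le y$, as in \citet{I90}. The definition of $V_P$ does not, although Theorem~\ref{thm:char} shows that optimal contracts satisfy this bound. Without the requirement in the benchmark, no constant factor is possible.

To see this, take $\eps$ small. Let $a_i$ yield $M=2\eps^{-k}$ with probability $\eps^i$, the prize $i\eps$ with probability $\eps$, and zero otherwise. Choose $c_i$ so that $s_i=1$. Paying $c_i/\eps$ for the prize $i\eps$, and nothing else, makes every induced index zero. The agent is then willing to search until the first nonzero prize, and the known profit tends to $k$ as $\eps\to0$. If instead $w(y)\le y$, then $a_i$ is sampled only if $\eps^i\pi(M)\le1$. Hence $V_P\le\Pi_0\le k\eps+1/(1-\eps)$. So the ratio to the unrestricted benchmark can approach $1/k$. By \eqref{eq:ub} and \eqref{eq:pos}, it is never smaller.

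\paragraph{Existence.}
An optimal contract exists when the known distributions have finite support. By Lemma~\ref{lem:floor} in the appendix and by \eqref{eq:formula}, it suffices to consider contracts with $w(y)\le y$ that vanish off the known prizes. These form a compact set. For each $\A$ with finite supports, $V_P(\cdot\mid\A)$ is upper semicontinuous on this set, because the agent has finitely many pure strategies with payoffs affine in $w$. By Proposition~\ref{prop:formula}, $V_P(\cdot)$ is an infimum of such functions, so it attains its maximum. I do not settle existence for general distributions. None of the results assumes it, and Theorem~\ref{thm:char} also describes all nearly optimal contracts.

\paragraph{Richer mechanisms.}
As in the main theorem of DVX, the principal offers one deterministic contract. The lower bound in Theorem~\ref{thm:price} remains valid if she may also randomize or screen. I do not claim that it is then tight.

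%----------------------------------------%
\section{Extensions}\label{sec:ext}

\subsection{Simple Contracts}

With one known project, every optimal contract has a debt level at least equal to its guarantee, and pure debt is optimal. The next result measures the loss from insisting on either property. Let
\begin{align*}
V_{\mathrm{MDL}}&:=\sup\{v\ge0:\ V_P(w)\ge v\text{ for some contract with }w(y)\le[y-v]^+\},\\
V_{\mathrm{debt}}&:=\sup_{z\in[0,\infty]}V_P([y-z]^+).
\end{align*}

\begin{proposition}\label{prop:simple}
For every known set, $V_{\mathrm{MDL}}\ge V_P/2$ and $V_{\mathrm{debt}}\ge V_P/k$. For every $k\ge2$, neither fraction can be increased.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:simple}.
\end{proof}

A minimum debt level is therefore a sound prescription for any $k$. Pure debt is not, because it caps the principal's profit at the same amount for projects of very different scales.

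\subsection{Recognizing Optimal Contracts}

The optimality conditions in Theorem~\ref{thm:char} involve the number $V_P$, which is the supremum of \eqref{eq:formula} over contracts. For $k=1$ this number is simply $s_1$. One might hope for a similar expression at least when $k=2$.

\begin{proposition}\label{prop:hard}
Consider two known projects with finite supports and rational data written in binary. It is coNP-hard to decide whether the debt contract $[y-5]^+$ is robustly optimal, and NP-hard to compute $V_P$. Both statements hold on instances where a single fixed contract earns $S_0$ against $\A_0$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:hard}.
\end{proof}

In these instances the principal must choose which prizes to protect with a rent. Protecting too few exposes her to crowding out, and protecting too many lowers her known profit. Balancing the two amounts to solving a partition problem.

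%----------------------------------------%
\appendix
\section{Omitted Proofs}

Statements about realized search paths hold almost surely.

\subsection{Proof of Lemma~\ref{lem:br}}\label{app:br}

Whether $a_i$ is sampled is determined by the other prizes and the agent's randomization. So $O_i$ is independent of $y_i$, and $c_i\E[O_i]=\E[O_i[w(y_i)-r_i^w]^+]$. Since $w(y_i)=\kappa_i+[w(y_i)-r_i^w]^+$,
\begin{equation}\label{eq:kww}
\E[I_iw(y_i)]-c_i\E[O_i]=\E[I_i\kappa_i]-\E\bigl[(O_i-I_i)[w(y_i)-r_i^w]^+\bigr].
\end{equation}
Sum over $i$ and use $I_i\le O_i$. The agent's payoff is at most $\E[K]$, with equality if and only if (B1) and (B2) hold.

\emph{Weitzman's rule} samples a remaining project of highest index if that index exceeds the best wage in hand, and otherwise selects a project with the best wage. Start it from any history at which no sampled project has $w(y_i)>r_i^w$. If it samples a project with $w(y_i)>r_i^w$, it stops and selects that project. Then $\kappa_i=r_i^w$ is at least every earlier wage and every remaining index, so $\kappa_i=K$. If this never happens, all sampled projects have $\kappa_i=w(y_i)$, and the selected wage is at least every remaining index. In both cases (B1) and (B2) hold. So the bound $\E[K]$ is attained. This proves the characterization, and \eqref{eq:kww} gives the stated identity.

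For the last claim, let $c_i>0$. If $a_i$ is sampled and $r_i^w<K$, then the event $G=\{O_i=1,\ \max_{j\ne i}\kappa_j>r_i^w\}$ occurs. This event is independent of $y_i$, and $\P(w(y_i)>r_i^w)>0$. On $G\cap\{w(y_i)>r_i^w\}$, (B1) and (B2) contradict each other. Hence $\P(G)=0$. \qed

\subsection{Proof of Proposition~\ref{prop:formula}}\label{app:formula}

Ties occur with positive probability under many contracts of interest, so the proof needs to track which prize is presented. Write $Y^\sigma$ for the prize presented under $\sigma$.

\begin{lemma}\label{lem:ops}
Fix a contract $w$ and a best response $\sigma\in\Sigma(w,\A)$. Let $K$ be the maximal capped wage in $\A$.
\begin{itemize}
\item[\textup{(a)}] Let $\N\subseteq\A$. Some best response on $\N$, which uses the prizes outside $\N$ as private randomization, makes the same selection as $\sigma$ whenever $\sigma$ selects the default or a project in $\N$.
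\item[\textup{(b)}] Let $\A'$ be a disjoint family with maximal capped wage $K'$, and let $\tau\in\Sigma(w,\A')$. Some best response on $\A\cup\A'$ presents $Y^\sigma$ if $K\ge K'$ and $Y^\tau$ if $K<K'$.
\item[\textup{(c)}] If $\sigma^*\in\Sigma(w,\A)$ is principal-preferred, then for every $t\ge0$,
\[
\E[\pi(Y^\sigma)\one_{\{K>t\}}]\le\E[\pi(Y^{\sigma^*})\one_{\{K>t\}}].
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Follow $\sigma$, simulating the projects outside $\N$ at no cost. If $\sigma$ selects the default or a project in $\N$, do the same; (B1) and (B2) are inherited. Otherwise, by (B2) for $\sigma$, no sampled project in $\N$ has $w(y_i)>r_i^w$. Continue with Weitzman's rule on $\N$. By the proof of Lemma~\ref{lem:br}, (B1) and (B2) again hold.

For (b) and (c), give each move a \emph{score}. Sampling $a_i$ has score $r_i^w$, and selecting $a_i$ has score $w(y_i)$. By Lemma~\ref{lem:br}, the lowest score along the path of $\sigma$ is exactly $K$. Likewise, the lowest score along the path of $\tau$ is $K'$.

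(b) Run $\sigma$ and $\tau$ side by side with independent randomization. At each step, execute the pending move with the higher score, giving ties to $\sigma$. Stop when a selection is executed. If $K\ge K'$, then $\tau$ never executes a move of score $K'$, so $\sigma$ finishes first. If $K<K'$, then $\sigma$ never executes a move of score $K$, so $\tau$ finishes first. This gives the stated prize and (B1).

For (B2), suppose $\sigma$ samples $a_i$ and $w(y_i)>r_i^w$. Run alone, $\sigma$ would select $a_i$, so $K=r_i^w$. This is at least the score of the move of $\tau$ that was then pending, hence at least $K'$. So $a_i$ is selected. If $\tau$ samples such a project, the same argument gives $K'>K$, and that project is selected.

(c) Follow $\sigma$ until it is about to make a move of score at most $t$. At that point, switch to $\sigma^*$, run from its beginning and reusing any prizes already seen. The switch occurs exactly when $K\le t$. So this strategy presents $Y^\sigma$ on $\{K>t\}$ and $Y^{\sigma^*}$ on $\{K\le t\}$, and it satisfies (B1). If a project sampled in the first phase has $w(y_i)>r_i^w$, then $K\ge r_i^w>t$, so there is no switch and the project is selected. Projects sampled in the second phase satisfy (B2) because $\sigma^*$ does. The strategy is therefore a best response. Its profit is at most that of $\sigma^*$, which is the claim.
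\end{proof}

Return to the notation of the main text, and let $R$ be the right side of \eqref{eq:formula}.

\medskip\noindent\textbf{Part 1: $V_P(w)\ge R$.}
Let $\A=\A_0\cup\A'$, where $\A'$ consists of the unknown projects. Take any best response on $\A'$, with presented prize $Y'$ and maximal capped wage $K'$. The pair $(K',Y')$ is independent of $(K,Y)$, and $0\le K'\le w(Y')$. Use the best response on $\A$ from Lemma~\ref{lem:ops}(b). Conditional on $(K',Y')=(s,y)$, its expected profit is
\[
\E[\pi(Y)\one_{\{K\ge s\}}]+\P(K<s)\,\pi(y).
\]
If $s=0$, this equals $V_P(w\mid\A_0)$. If $s>0$, it is the limit of $B(t)+H(t)\pi(y)$ as $t\uparrow s$, along which $0\le t<w(y)$. In both cases it is at least $R$. Hence $V_P(w\mid\A)\ge R$.

\medskip\noindent\textbf{Part 2: $V_P(w)\le R$.}
Clearly $V_P(w)\le V_P(w\mid\A_0)$. Let $0\le t<w(y)$, and take $s\in(t,w(y))$ with $\P(K=s)=0$. Add the project $(\delta_y,w(y)-s)$, whose capped wage is $s$. By (B1), every best response selects it exactly on $\{K<s\}$. By Lemma~\ref{lem:ops}(a) and (c), the event $\{K>s\}$ contributes at most $B(s)$ to expected profit. The principal thus earns at most $B(s)+H(s)\pi(y)$. Both $B$ and $H$ are right-continuous, so letting $s\downarrow t$ finishes the proof. Only one safe project was added, which gives the last statement of the proposition. \qed

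\subsection{Proof of Theorem~\ref{thm:char}}\label{app:char}

I first record the effect of adding debt. Let $\eps>0$ and $w'=[w-\eps]^+$, and use primes for quantities under $w'$. By the definition of the index, $r_i^w<\eps$ implies $r_i^{w'}<0$, while $r_i^w\ge\eps$ implies
\begin{equation}\label{eq:shift}
r_i^{w'}=r_i^w-\eps,\qquad \kappa_i'=[\kappa_i-\eps]^+,\qquad w'(y_i)>r_i^{w'}\iff w(y_i)>r_i^w .
\end{equation}
In particular, $K'=[K-\eps]^+$.

\begin{lemma}\label{lem:shift}
Let $\eps>0$ and $w'=[w-\eps]^+$.
\begin{itemize}
\item[\textup{(a)}] $V_P(w')\ge\min\{V_P(w)+\eps,\ \E[\pi(Y)\one_{\{K\ge\eps\}}]\}$.
\item[\textup{(b)}] If no known project has $0<r_i^w<\eps$, then
\[
V_P(w')\ge\min\bigl\{V_P(w)+\eps,\ B(0)+\E[\min\{K,\eps\}]\bigr\}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
On $\A_0$, follow the strategy that defines $Y$. If it is about to sample a project with $r_i^w<\eps$, interrupt it and select the default. By Lemma~\ref{lem:br}, an interruption implies $K<\eps$, and hence $K'=w'(0)=0$. It cannot follow a sample with $w(y_i)>r_i^w\ge\eps$, since then $K\ge\eps$. Together with \eqref{eq:shift}, this shows that the new strategy satisfies (B1) and (B2) under $w'$.

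On $\{K\ge\eps\}$, its profit under $w'$ is $\pi(Y)+\eps$. On $\{K<\eps\}$, its profit is zero if it is interrupted. If it is not, the selected project has index at least $\eps>K$, so $w(Y)=K$ and the profit is $Y=\pi(Y)+K\ge0$. Under the hypothesis of (b), there is no interruption on $\{K>0\}$. So in both parts, $V_P(w'\mid\A_0)$ is at least the second term of the minimum.

For $t\ge0$, we have $H'(t)=H(t+\eps)$. Lemma~\ref{lem:ops}(c), applied to $w'$, gives $B'(t)\ge B(t+\eps)+\eps(1-H(t+\eps))$. If $w'(y)>t$, then $w(y)>t+\eps$ and $\pi'(y)=\pi(y)+\eps$. Therefore
\[
B'(t)+H'(t)\pi'(y)\ge B(t+\eps)+H(t+\eps)\pi(y)+\eps\ge V_P(w)+\eps .
\]
Now apply Proposition~\ref{prop:formula} to $w'$.
\end{proof}

\noindent\textbf{Part 1: the equivalence.}
By Proposition~\ref{prop:formula}, $V_P(w)\ge v$ if and only if KP holds and $B(t)+H(t)\pi(y)\ge v$ whenever $0\le t<w(y)$. If $H(t)=0$, then $B(t)=V_P(w\mid\A_0)$, so this inequality follows from KP. If $H(t)>0$, the requirement is that $w(y)>t$ implies $w(y)\le y-d(t)$. This is LD.

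\medskip\noindent\textbf{Part 2: the debt level is positive.}
Let $w$ be optimal, and suppose $B(0)\ge V_P$. By \eqref{eq:pos}, $B(0)>0$, so $\P(K>0)>0$. For small $\eps$, Lemma~\ref{lem:shift}(b) then gives $V_P(w')>V_P$, which is impossible. Thus $B(0)<V_P\le V_P(w\mid\A_0)$. It follows that $H(0)>0$ and $d(0)>0$. \qed

\subsection{Proof of Theorem~\ref{thm:price}}\label{app:price}

The following lemma shows that imposing a debt level $z$ lowers the guarantee by at most $z$. With $z=0$, it allows us to assume $w(y)\le y$ when bounding $V_P$ from above.

\begin{lemma}\label{lem:floor}
If $0\le z<V_P(w)$, there is a contract $w'$ with $w'(y)\le[y-z]^+$ for all $y$ and $V_P(w')\ge V_P(w)-z$.
\end{lemma}

\begin{proof}
Let $\eps:=\sup\{w(y):\pi(y)<z\}$, with $\sup\emptyset=0$. If $\eps=0$, take $w'=w$. Otherwise, for each $t\in[0,\eps)$, some prize has $w(y)>t$ and $\pi(y)<z$. By \eqref{eq:formula}, $B(t)\ge V_P(w)-z>0$. Since $B(t)\to0$ as $t\to\infty$, $\eps$ is finite. Letting $t\uparrow\eps$ gives $\E[\pi(Y)\one_{\{K\ge\eps\}}]\ge V_P(w)-z$. By Lemma~\ref{lem:shift}(a), $w'=[w-\eps]^+$ has the required guarantee. If $w'(y)>0$, then $w(y)>\eps$, so $\pi(y)\ge z$ and $w'(y)\le y-z$.
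\end{proof}

\noindent\underline{\textbf{Proof of (a).}}
Let $\Pi:=V_P(w\mid\A_0)$, and note that $\pi\ge0$ and $\pi(0)=0$. Write
\[
u_x:=w+x\pi,\qquad\text{so that}\qquad w_x=[u_x-z]^+=u_x-\min\{z,u_x\}.
\]
Since $u_x(y)\le y$, we have $w_x(y)\le[y-z]^+$. By Corollary~\ref{cor:mdl}, it suffices to find $x$ with $V_P(w_x\mid\A_0)\ge z$. If $\Pi=0$, take $x=0$. Assume now that $\Pi>0$.

Fix a principal-preferred $\sigma\in\Sigma(w,\A_0)$, with indicators $O_i$ and $I_i$. Define
\[
b_i:=\E[I_i\pi(y_i)],\qquad q_i(x):=\E[I_i\min\{z,u_x(y_i)\}],\qquad \N(x):=\{i:\E_{F_i}[w_x(y)]\ge c_i\}.
\]
The $b_i$ are nonnegative and sum to $\Pi$. Each $q_i$ is nonnegative, continuous, and nondecreasing, and $\sum_iq_i(x)\le z$. The set $\N(x)$ grows with $x$, and it consists of the known projects with $r_i^{u_x}\ge z$.

\medskip\noindent\textbf{Step 1:} If $b_i>0$ and $xb_i\ge q_i(x)$, then $i\in\N(x)$.

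Since $O_i$ is independent of $y_i$, $O_i\ge I_i$, and $w_x\ge0$,
\[
\E[O_i]\,\E_{F_i}[w_x(y)]\ \ge\ \E[I_iw_x(y_i)]\ =\ \E[I_iw(y_i)]+xb_i-q_i(x)\ \ge\ c_i\E[O_i].
\]
The last inequality uses Lemma~\ref{lem:br} and $K\ge0$. Because $b_i>0$, we have $\E[O_i]>0$, and the claim follows.

\medskip\noindent\textbf{Step 2:} For every $x\in[0,1]$,
\begin{equation}\label{eq:step2}
V_P(w_x\mid\A_0)\ge\sum_{i\in\N(x)}\bigl[(1-x)b_i+q_i(x)\bigr].
\end{equation}

Write $\N=\N(x)$, and identify it with the corresponding family of projects. By Lemma~\ref{lem:ops}(a) and $\pi\ge0$, some $\sigma'\in\Sigma(w,\N)$ has $\E[\pi(Y^{\sigma'})]\ge\sum_{i\in\N}b_i$. Let $\tau\in\Sigma(u_x,\N)$, with $\tau=\sigma'$ if $x=0$. The agent weakly prefers $\tau$ to $\sigma'$ under $w+x\pi$, and $\sigma'$ to $\tau$ under $w$. For $x>0$, adding these two inequalities gives $\E[\pi(Y^\tau)]\ge\E[\pi(Y^{\sigma'})]$. So for every $x$,
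\begin{equation}\label{eq:rev}
\E[\pi(Y^\tau)]\ge\sum_{i\in\N}b_i .
\end{equation}

By (B1), $u_x(Y^\tau)\ge\min\{u_x(y_i),r_i^{u_x}\}\ge\min\{u_x(y_i),z\}$ for every $i\in\N$. At most one $I_i$ equals one, so
\begin{equation}\label{eq:repay}
\E[\min\{z,u_x(Y^\tau)\}]\ge\sum_{i\in\N}q_i(x).
\end{equation}

Under $w_x$, the known projects outside $\N$ have negative indices. Those in $\N$, and the default, satisfy \eqref{eq:shift} with $(u_x,z)$ in place of $(w,\eps)$. Hence $\tau$ satisfies (B1) and (B2) for $w_x$ on all of $\A_0$, so $\tau\in\Sigma(w_x,\A_0)$. Finally,
\[
y-w_x(y)=(1-x)\pi(y)+\min\{z,u_x(y)\}.
\]
Combining this with \eqref{eq:rev} and \eqref{eq:repay} gives \eqref{eq:step2}.

\medskip\noindent\textbf{Step 3:} The candidate values of $x$.

Consider the $n\le k$ projects with $b_i>0$. Call such a project \emph{recoverable} if $xb_i\ge q_i(x)$ for some $x\in[0,1]$, and let $x_i$ be the least such $x$. By continuity and $q_i(0)\ge0$, we then have $x_ib_i=q_i(x_i)$. For a project that is not recoverable, set $x_i=1$, so that $x_ib_i<q_i(1)$. In both cases $q_i(x)\ge x_ib_i$ for $x\ge x_i$. Relabel these projects so that $x_1\le\dots\le x_n$.

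Suppose, for a contradiction, that $V_P(w_{x_j}\mid\A_0)<z$ for all $j\le n$. Then
\begin{equation}\label{eq:system}
\sum_{i\le j}(1-x_j+x_i)\,b_i<z\qquad\text{for all } j\le n .
\end{equation}
Indeed, if all $i\le j$ are recoverable, they belong to $\N(x_j)$ by Step~1, and \eqref{eq:system} follows from \eqref{eq:step2}. Otherwise $x_j=1$, and the left side is $\sum_{i\le j}x_ib_i<\sum_iq_i(1)\le z$.

\medskip\noindent\textbf{Step 4:} The inequalities \eqref{eq:system} cannot all hold.

Let $A_j:=\sum_{i\le j}b_i$ and $Z_j:=z+\sum_{i\le j}(x_j-x_i)b_i$. Then $Z_1=z$, and \eqref{eq:system} says that $A_j<Z_j$. Hence
\[
Z_{j+1}=Z_j+(x_{j+1}-x_j)A_j\le(1+x_{j+1}-x_j)\,Z_j .
\]
There are at most $k-1$ increments $x_{j+1}-x_j$, and they sum to at most one. For $k\ge2$, pad them with zeros to $k-1$ terms and apply the inequality of arithmetic and geometric means:
\[
\Pi=A_n<Z_n\le z\prod_{j<n}(1+x_{j+1}-x_j)\le z\Bigl(1+\frac1{k-1}\Bigr)^{k-1}=\frac z{\gamma_k}=\Pi .
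\]
For $k=1$, we get $\Pi<Z_1=z=\Pi$. In both cases this is a contradiction, which proves (a).

\medskip\noindent\underline{\textbf{Proof of (b).}}
The lower bound follows from (a) by taking the supremum over $w$. For the upper bound, let $V_P(w)>0$. Lemma~\ref{lem:floor} with $z=0$ gives a contract with $w'(y)\le y$ and $V_P(w)\le V_P(w')\le V_P(w'\mid\A_0)\le\Pi_0$. The last statement holds because $\gamma_k>1/e$ and $\Pi_0\ge V_P>0$.

\medskip\noindent\underline{\textbf{Proof of (c).}}
For $k=1$, the claim follows from (b). Let $k\ge2$ and $\eta\in(0,1)$. Set
\[
\Delta:=\frac{1-\eta}{k-1},\qquad x_j:=\eta+(j-1)\Delta,\qquad b_1:=1,\qquad b_j:=\Delta(1+\Delta)^{j-2}\quad(j\ge2).
\]
Then $\sum_{j\le J}b_j=(1+\Delta)^{J-1}$ and $\sum_{j\le J}(x_J-x_j)b_j=\Delta\sum_{l<J}(1+\Delta)^{l-1}=(1+\Delta)^{J-1}-1$. Therefore
\begin{equation}\label{eq:equal}
\sum_{j\le J}(1-x_J+x_j)\,b_j=1\qquad\text{for all }J\le k .
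\end{equation}
Let $q_j:=x_jb_j$. Since $x_k=1$, these numbers sum to one. Let $p_j:=q_j/\sum_{l\ge j}q_l$. In independent trials with success probabilities $p_1,\dots,p_k$, the first success occurs at trial $j$ with probability $q_j$.

Fix $L>1/\eta+1/\Delta$ and let $M:=L+1/\eta$. Project $a_j$ costs $p_jL$ and succeeds with probability $p_j$. A failure yields zero. A success yields $M$ with conditional probability $\eta/x_j$ and $L$ otherwise, so its conditional mean is $L+1/x_j$.

Under $w(y)=\min\{y,L\}$, all $k$ indices are zero. The agent is willing to sample in the order $1,\dots,k$ and present the first success. Hence
\[
\Pi_0\ge\sum_jq_j/x_j=(1+\Delta)^{k-1}.
\]
The right side tends to $1/\gamma_k$ as $\eta\to0$. It remains to show that $V_P\le1$.

Suppose $V_P(w)>1$. By Lemma~\ref{lem:floor}, we may assume $w(y)\le y$. Let $\alpha:=\pi(L)\ge0$ and $\beta:=\pi(M)\ge0$. Since $w(0)=0$ and no known prize pays more than $M$, we have $\E_{F_j}[[w(y)-1/\eta]^+]\le p_jL$. So $r_j^w\le1/\eta$ for all $j$, and $K\le1/\eta$. If $\alpha\le1$, then $w(L)>1/\eta$, and the pair $(t,y)=(1/\eta,L)$ in \eqref{eq:formula} gives $V_P(w)\le\alpha\le1$. Therefore $\alpha>1$.

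The expected value of $\pi(y_j)$ conditional on success is
\[
P_j=\alpha+\lambda/x_j,\qquad\text{where }\lambda:=\eta(\beta-\alpha).
\]
Project $a_j$ has a nonnegative index if and only if $P_j\le1/x_j$, that is,
\begin{equation}\label{eq:active}
\alpha x_j+\lambda=(x_j-\eta)\alpha+\eta\beta\le1 .
\end{equation}
These projects form an initial segment $\{1,\dots,J\}$, and no other known project is sampled. Since profit is positive, $J\ge1$, so $\beta\le1/\eta$. If $J=1$, then $V_P(w\mid\A_0)\le p_1\beta=\eta\beta\le1$, a contradiction.

If $J\ge2$, then \eqref{eq:active} at $j=2$ gives $\alpha\le1/\Delta$. So both $w(L)$ and $w(M)$ exceed $1/\eta$, and by (B2) every sampled success is selected. Take any best response on $\A_0$, and let $\tilde q_j$ be the probability that $a_j$ is sampled and succeeds. The profit is $\sum_{j\le J}\tilde q_jP_j$. These events are disjoint, so $\sum_{j\le l}\tilde q_j$ is at most the probability that one of $a_1,\dots,a_l$ succeeds, which is $\sum_{j\le l}q_j$. By \eqref{eq:active} at $J$ and $\alpha>1$, each $j\le J$ has
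\[
P_j\le\frac{1-\alpha(x_J-x_j)}{x_j}\le\frac{1-x_J+x_j}{x_j}.
\]
The last expression is positive and nonincreasing in $j$. Summation by parts and \eqref{eq:equal} now give
\[
\sum_{j\le J}\tilde q_jP_j\le\sum_{j\le J}q_j\,\frac{1-x_J+x_j}{x_j}=1 .
\]
Thus $V_P(w\mid\A_0)\le1$, again a contradiction. \qed

\subsection{Proof of Proposition~\ref{prop:simple}}\label{app:simple}

\noindent\textbf{Part 1: a single debt level.}
If $V_P(w)>0$, Lemma~\ref{lem:floor} with $z=V_P(w)/2$ gives $V_{\mathrm{MDL}}\ge V_P(w)/2$. Take the supremum over $w$. In the example after Corollary~\ref{cor:full}, $V_P\ge2-2\eps$ and $V_{\mathrm{MDL}}\le1$. For $k>2$, add costly projects whose prize is always zero. These are never sampled.

\medskip\noindent\textbf{Part 2: pure debt.}
The argument for \eqref{eq:pos} shows that $V_{\mathrm{debt}}\ge\max_is_i$. By \eqref{eq:ub}, this is at least $V_P/k$.

For tightness, let $0<\eps<1/k$. Project $a_i$ costs $1$ and yields $2\eps^{-i}$ with probability $\eps^i$, and zero otherwise. Pay $y/2$ for these $k$ prizes and nothing else. All $k$ indices are zero, and searching until the first success earns the principal at least $k(1-\eps)^k$. Every paid prize leaves her at least $1/\eps>k$. By Corollary~\ref{cor:mdl}, $V_P\ge k(1-\eps)^k$. Under the debt contract $[y-z]^+$, project $a_i$ is sampled only if $z\eps^i\le1$, and it then contributes at most $z\eps^i$ to profit. So $V_{\mathrm{debt}}\le1/(1-\eps)$. Let $\eps\to0$. \qed

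\subsection{Proof of Proposition~\ref{prop:hard}}\label{app:hard}

An instance of \textsc{Partition} consists of positive integers $n_1,\dots,n_m$ with sum $N$. It is NP-complete to decide whether some subset sums to $N/2$ \citep{K72}. Given an instance, define two projects.
\begin{itemize}
\item Project $a_1$ is free. It yields $\xi_j:=5-j/(mN)$ with probability $n_j/(2N)$ for each $j\le m$, and zero with probability $1/2$.
\item Project $a_2$ yields $3$ with probability $p:=\frac14+\frac1{4N}$, and zero otherwise. Its cost is $p$.
\end{itemize}
Then $4\le\xi_j<5$ and $\frac52-\frac1{2N}\le s_1<\frac52$. Efficient search samples $a_1$ first and samples $a_2$ only after a failure, so $S_0=s_1+p$. The contract that pays $1$ for the prize $3$, and nothing else, earns $S_0$ against $\A_0$.

The debt contract $[y-5]^+$ earns $s_1$ against $\A_0$, and by Corollary~\ref{cor:mdl} its guarantee is $s_1$. It therefore suffices to show that $V_P>s_1$ if and only if a partition exists.

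\medskip\noindent\textbf{Part 1: a partition implies $V_P>s_1$.}
Suppose $\sum_{j\in J}n_j=N/2$. Pay $1$ for the prize $3$ and for each $\xi_j$ with $j\in J$, and nothing else. Then $r_2^w=0$. Also, $K=1$ with probability $1/4$, and $K=0$ otherwise. Efficient search is a best response, so
\[
V_P(w\mid\A_0)=S_0-\tfrac14>s_1 .
\]
If $0\le t<w(y)$, then $t<1$ and $\pi(y)\ge2$. Thus
\[
B(t)+H(t)\pi(y)\ \ge\ \sum_{j\in J}\frac{n_j}{2N}(\xi_j-1)+\frac34\cdot2\ =\ \sum_{j\in J}\frac{n_j}{2N}\xi_j+\frac54 .
\]
The right side does not depend on $(t,y)$. It exceeds $s_1$ because $\sum_{j\notin J}\frac{n_j}{2N}\xi_j<\frac54$. By Proposition~\ref{prop:formula}, $V_P(w)>s_1$.

\medskip\noindent\textbf{Part 2: $V_P>s_1$ implies a partition.}
Let $V_P(w)>s_1$. By Lemma~\ref{lem:floor}, assume $w(y)\le y$. Then $\omega:=w(3)\ge1$, since otherwise $a_2$ is never sampled and the known profit is at most $s_1$. Let
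\[
J:=\{j:w(\xi_j)\ge\omega\},\qquad \mu:=\frac1N\sum_{j\in J}n_j .
\]
Since $r_2^w=\omega-1$, we have $K\ge\omega$ exactly when $a_1$ yields some $\xi_j$ with $j\in J$. This event has probability $\mu/2$, and on it $a_1$ is selected.

The agent's payoff against $\A_0$ is $\E[K]\ge\mu/2$. Hence $s_1<S_0-\mu/2$, which gives $\mu<\frac12+\frac1{2N}$. Next, take $y=3$ and let $t\uparrow\omega$ in \eqref{eq:formula}:
\[
s_1<V_P(w)\le\frac\mu2(5-\omega)+\Bigl(1-\frac\mu2\Bigr)(3-\omega)\le2+\mu .
\]
This gives $\mu>\frac12-\frac1{2N}$. The integer $2N\mu$ thus lies strictly between $N-1$ and $N+1$. So $\mu=1/2$, and $J$ defines a partition. \qed

%----------------------------------------%
\end{document}
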